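# The top quark and Higgs boson masses in a top condensation model with one extra dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Top condensation in compact extra dimensions can give the correct top quark mass, but the accompanying Higgs boson has been found to weigh at least 165 GeV. I show that both measured masses are obtained when the top quark belongs to a spinor of an SO(10) gauge group acting in the bulk. Loops of Kaluza–Klein gauge bosons then offset the fermion loops in the Higgs self-coupling. The one-loop power-law renormalization group equations with compositeness conditions are solved exactly, and the two masses fix the two free parameters uniquely. For one extra dimension with $1/R=10$ TeV, the bulk gauge coupling is about 12% above the QCD coupling and the cut-off is $\Lambda\approx70/R$. For two extra dimensions the same analysis gives $\Lambda\approx9/R$.

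PACS numbers: 12.60.Rc, 11.10.Kk, 11.10.Hi

The Standard Model (SM) describes electroweak symmetry breaking but does not explain where the Higgs field comes from. In top condensation [1] this field is a bound state of the heaviest quark. Bardeen, Hill and Lindner (BHL) [2] expressed its compositeness as a boundary condition for the renormalization group equations (RGEs) at a cut-off $\Lambda$:

$$
g_t\to\infty,\qquad \lambda/g_t^4\to0\qquad(\mu\to\Lambda).\tag{1}
$$

Here $m_t=g_tv/\sqrt2$, $m_H^2=2\lambda v^2$ and $v\simeq246$ GeV. In four dimensions both masses come out too large. Even $\Lambda=10^{19}$ GeV gives $m_t\simeq218$ GeV and $m_H\simeq239$ GeV.

Compact extra dimensions cure the first difficulty [3,4], because the Kaluza–Klein (KK) modes make the couplings run as powers of the scale [5]. Kobakhidze [3] put the gauge and Higgs fields in the bulk and the fermions at a fixed point. He obtained the observed $m_t$ with $\Lambda=10$ TeV and $\delta\ge5$ extra dimensions, but did not compute $m_H$. Models with the third generation in the bulk also reproduce $m_t$. They give $m_H=165$–$230$ GeV [6], $176$–$188$ GeV [7] and $183$–$207$ GeV [8], and so are excluded by the measured value of 125 GeV. Four-dimensional proposals for a lighter composite Higgs boson make it a pseudo-Goldstone boson of a top seesaw [9], use two composite doublets [10], or replace (1) by a bilocal description of the bound state [11].

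In this paper I show that the conditions (1), with a single light doublet and one extra dimension, can give both masses. I know of no earlier extra-dimensional top condensation model that does so. The idea is to make the Higgs field part of a multiplet of a large bulk gauge group. Gauge loops and fermion loops contribute to the scalar potential with opposite signs [12]. With the SM group in the bulk, the $g^4$ term in the RGE for $\lambda$ is only about 7% of the $g_t^4$ term. With SO(10) the two are comparable. Five-dimensional SO(10) theories with elementary scalars have been studied before, and their Yukawa couplings typically reach a Landau pole [13]. Here that pole marks the compositeness scale.

The constituents have to propagate in the bulk. If they sit at a fixed point, the four-fermion operators of [3] add up to a single operator, and the fermion loop induces a kinetic term for only one combination of the KK scalars. I therefore take an SO(10) gauge theory on the interval $0\le y\le\pi R$, with a Dirac fermion $\Psi=\psi(\mathbf{16})+\chi(\overline{\mathbf{16}})$ and the interaction

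$$
\mathcal L_{NJL}=\frac G2\sum_{a=1}^{10}(\overline\Psi\Gamma_a\Psi)^2 .\tag{2}
$$

The $\Gamma_a$ are Hermitian $32\times32$ matrices with $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$. An auxiliary real field $\phi_a$ in the $\mathbf{10}$ linearizes (2). As in [2], I take $G$ close to its critical value. Below $\Lambda$ the field $\phi_a$ then propagates, with

$$
\mathcal L=\mathcal L_{gauge}+\overline\Psi\,i\gamma^MD_M\Psi+\tfrac12(D_M\phi_a)^2-\tfrac12m^2\phi_a\phi_a-\frac\lambda4(\phi_a\phi_a)^2-\frac{g_t}{\sqrt2}\,\phi_a\overline\Psi\Gamma_a\Psi .\tag{3}
$$

All couplings, including the bulk gauge coupling $g$, are normalized as four-dimensional couplings of flat modes. Bulk fermion masses are forbidden by the reflection $y\to-y$, $\Psi\to\gamma_5\Gamma_{11}\Psi$, where $\Gamma_{11}=+1$ on $\psi$ and $-1$ on $\chi$.

The boundary at $y=0$ preserves SO(10). There $A_\mu$ and $\phi$ obey Neumann conditions, and $A_5=\psi_R=\chi_L=0$. The boundary at $y=\pi R$ preserves only the SM group. The same conditions hold there for the SM gauge fields, the doublet in $\phi$, the $(\mathbf3,\mathbf2)_{1/6}$ in $\psi$ and the $(\mathbf3,\mathbf1)_{2/3}$ in $\chi$. All other components obey the opposite conditions. The zero modes are thus the SM gauge fields, one Higgs doublet, $(t,b)_L$ and $t_R$. Since $\Gamma_a^2=1$, the top Yukawa coupling is $g_t$.

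The remaining SM fermions live at $y=\pi R$, where they cancel the anomalies and have small Yukawa couplings. Assigning baryon number $1/3$ to all of $\Psi$ gives a symmetry of the Lagrangian, so the extra gauge bosons do not mediate proton decay. This use of split multiplets follows [14]. The same boundary carries gauge kinetic terms [15] with coefficients $\kappa_i$. At $\mu_0=1/R$ the SM gauge couplings are then

$$
\frac1{g_i^2(\mu_0)}=\frac1{g_0^2}+\kappa_i,\qquad g_0\equiv g(\mu_0),\qquad i=1,2,3,\tag{4}
$$

with $g_1^2=\frac53g'^2$. To avoid ghosts I require $\kappa_i\ge0$. At the scales of interest $g_3$ is the largest SM coupling, so this means $g_0\ge g_3(\mu_0)$.

I work in the approximation of [6]. The SM holds below $\mu_0$. Above $\mu_0$ the one-loop contribution of one KK level is multiplied by the number $N(\mu)$ of levels below $\mu$. The two regimes are matched at tree level, and other boundary operators are neglected.

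It costs nothing to include $\delta=2$, with $\psi$ and $\chi$ of opposite six-dimensional chirality on $T^2/Z_2$. In both cases a level contains a vector and $\delta$ real scalars in the $\mathbf{45}$, a Dirac fermion in the $\mathbf{32}$ and a real scalar in the $\mathbf{10}$. One has $N=\mu R$ for $\delta=1$ and $N=\pi(\mu R)^2/2$ for $\delta=2$. The natural evolution variable is

$$
s(\mu)=\frac1{16\pi^2}\int_{\mu_0}^{\mu}N\,\frac{d\mu'}{\mu'},\qquad
S\equiv s(\Lambda)=\begin{cases}(\Lambda R-1)/16\pi^2,&\delta=1,\\ (\Lambda^2R^2-1)/64\pi,&\delta=2.\end{cases}\tag{5}
$$

The contribution of a level follows from the general four-dimensional RGEs [16]. The Casimir invariants are $C_{45}=8$, $C_\Psi=45/8$ and $C_\phi=9/2$, and the indices are $T_\Psi=4$ and $T_\phi=1$. For the gauge coupling,

$$
\frac{dg^2}{ds}=2g^4\Big[-\Big(\frac{11}3-\frac\delta6\Big)8+\frac43\cdot4+\frac16\Big]=-Bg^4,\qquad B=\frac{143-8\delta}3 .\tag{6}
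$$

For the Yukawa matrices $Y_a=g_t\Gamma_a/\sqrt2$,

$$
\frac{dY_a}{ds}=\tfrac12\{Y_bY_b,Y_a\}+2Y_bY_aY_b+2Y_b\,{\rm tr}(Y_bY_a)-3g^2\{C_\Psi,Y_a\}+\delta g^2\Big[\tfrac12\{C_\Psi,Y_a\}-2T^AY_aT^A\Big].\tag{7}
$$

The last term comes from the extra components of the gauge field. Using $\Gamma_b\Gamma_a\Gamma_b=-8\Gamma_a$, the first three terms give $(5-8+32)g_t^2Y_a$. Gauge invariance gives $2T^AY_aT^A=(2C_\Psi-C_\phi)Y_a$. Hence

$$
\frac{dg_t^2}{ds}=g_t^2\,(58g_t^2-cg^2),\qquad c=\frac{135}2+\frac{9\delta}4 .\tag{8}
$$

The quartic coupling receives five contributions:

- Loops of the ten real scalars give $2(10+8)\lambda^2$.
- The fermion and gauge anomalous dimensions give $4\cdot32\,g_t^2\lambda$ and $-12C_\phi g^2\lambda$.
- Each of the 32 Dirac fermions gives $-2g_t^4$.
- In a background $|\phi|=v$, nine gauge bosons acquire $M^2=g^2v^2/2$. With $3+\delta$ polarizations each, they give $2(3+\delta)\cdot9M^4/v^4$.

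The sum is

$$
\frac{d\lambda}{ds}=36\lambda^2+128g_t^2\lambda-64g_t^4-54g^2\lambda+\frac92(3+\delta)g^4 .\tag{9}
$$

As a check, the same rules applied to the SM group reproduce the KK coefficients in Eqs. (57) and (59) of [7].

Now let us solve these equations. As usual in such problems [17], it is convenient to use ratios of couplings:

$$
z=x_*\frac{g^2}{g_t^2},\qquad r=\frac{\lambda}{g_t^2},\qquad x_*=\frac{c-B}{58}.\tag{10}
$$

In terms of running masses, $m_H^2/m_t^2=4r$. Equation (6) gives $g^2=g_0^2/(1+Bg_0^2s)$. Equations (6) and (8) give $dz/ds=-(c-B)g^2(1-z)$, and (1) requires $z=0$ at $s=S$. Therefore

$$
1-z(s)=\left(\frac{1+Bg_0^2s}{1+Bg_0^2S}\right)^{(c-B)/B}.\tag{11}
$$

So $z$ rises from $0$ at the cut-off to a value $z_0<1$ at $\mu_0$. At fixed $g_0$, the value $z_0$ increases with $\Lambda$ and covers the whole interval $(0,1)$. With $z$ as the variable, (9) becomes

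$$
58\,z(1-z)\frac{dr}{dz}=64-70r-36r^2-\beta zr-\gamma z^2,\qquad
\beta=\frac{c-54}{x_*},\quad\gamma=\frac{9(3+\delta)}{2x_*^2}.\tag{12}
$$

Let $r_0=(\sqrt{3529}-35)/36=0.67793$ be the positive zero of the right-hand side at $z=0$. Let $r_*$ be its larger zero at $z=1$. The constants are:

| $\delta$ | $B$ | $c$ | $x_*$ | $\beta$ | $\gamma$ | $r_*$ |
|---|---|---|---|---|---|---|
| 1 | 45 | 279/4 | 99/232 | 36.909 | 98.850 | −0.37277 |
| 2 | 127/3 | 72 | 89/174 | 35.191 | 86.001 | −0.22674 |

The central result is the following. *Equation (12) has exactly one solution that extends to $z\to0$ with $\lambda\ge0$ near the cut-off. This solution satisfies (1), and it decreases strictly from $r_0$ at $z=0$ to the negative value $r_*$ at $z=1$.*

To construct it, write $r=r_0-\sum_{k\ge1}p_kz^k$ and put $\Delta=70+72r_0=118.811$. With $p_0=0$, Eq. (12) is equivalent to

$$
(58k+\Delta)\,p_k=[58(k-1)-\beta]\,p_{k-1}+36\sum_{i+j=k}p_ip_j+\beta r_0\,\delta_{k1}+\gamma\,\delta_{k2}.\tag{13}
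$$

Since $0<\beta<58$ and $\gamma>0$, induction shows that every $p_k$ is positive. Let $P_K=p_1+\dots+p_K$. Summing (13) up to $K\ge2$ gives

$$
58Kp_K+\Delta P_K+\beta P_{K-1}=36\sum_{i+j\le K}p_ip_j+\beta r_0+\gamma .\tag{14}
$$

Because $58K>\beta$, it follows that

$$
(\Delta+\beta)P_K\le36P_{K-1}^2+\beta r_0+\gamma .
$$

The number $P_*=r_0-r_*$ is the smaller root of $(\Delta+\beta)P=36P^2+\beta r_0+\gamma$. Hence $P_{K-1}\le P_*$ implies $P_K\le P_*$. As $p_1<0.15<P_*$, the series converges for $0\le z\le1$.

Now let $K\to\infty$ in (14). Every term other than $58Kp_K$ has a limit, so $Kp_K$ has one too. That limit is zero, because $\sum p_k$ converges. Thus $\sum p_k$ solves the same quadratic equation and equals $P_*$. This proves $r(1)=r_*$, and positivity of the $p_k$ proves monotonicity. Finally, $\lambda/g_t^4=r/g_t^2\to0$ at the cut-off, so (1) holds.

For uniqueness, let $\tilde r$ be another solution that is non-negative near $z=0$. If $\tilde r>r_0$ at some point, (12) gives

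$$
\frac{d\tilde r}{d\ln(1/z)}>\frac{36}{58}(\tilde r-r_0)^2
$$

at that point and at all smaller $z$. Then $\tilde r$ diverges before the cut-off is reached. So $\tilde r$ is bounded near $z=0$. The difference $d=\tilde r-r$ obeys

$$
58z(1-z)\,\frac{d}{dz}\,d=-[70+36(r+\tilde r)+\beta z]\,d .
$$

As long as $r+\tilde r\ge0$, this gives

$$
|d(z)|\le|d(z_1)|\left[\frac{z_1(1-z)}{z(1-z_1)}\right]^{70/58},\qquad z_1<z.\tag{15}
$$

Letting $z_1\to0$ gives $d=0$, which completes the proof.

Inequality (15) also shows that the result hardly depends on the value of $r$ in the strongly coupled region. A change of $r$ at $z_1=0.1$ is reduced by a factor of more than 80 at $z=0.82$. The gauge term $\gamma$, on the other hand, is essential. With $\gamma=0$, the same argument would give $r>0.5$ everywhere for $\delta=1$, that is $m_H>1.4\,m_t$ at $\mu_0$.

The solution can now be inverted. *For any values of $g_t$ and $\lambda$ at $\mu_0$ with $0<\lambda/g_t^2<r_0$, there is exactly one pair $(g_0,\Lambda)$ that produces them.* By (10) and (11) it is given by

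$$
r(z_0)=\frac{\lambda(\mu_0)}{g_t^2(\mu_0)},\qquad
g_0^2=\frac{z_0\,g_t^2(\mu_0)}{x_*},\qquad
S=\frac{(1-z_0)^{-B/(c-B)}-1}{Bg_0^2}.\tag{16}
$$

Since $r$ grows towards the cut-off, $\lambda$ is positive at every scale between $\mu_0$ and $\Lambda$.

It remains to evaluate (16) and to verify that $g_0\ge g_3$. The positivity of the $p_k$ and their known sum give two-sided bounds:

$$
0\le r_0-\sum_{k=1}^{10}p_kz^k-r(z)\le(P_*-P_{10})\,z^{11}.\tag{17}
$$

The recursion (13) gives the following coefficients.

| $\delta$ | $p_1$ | $p_2$ | $p_3$ | $p_4$ | $p_5$ | $p_6$ | $p_7$ | $p_8$ | $p_9$ | $p_{10}$ | $P_*-P_{10}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | .1415 | .4368 | .1332 | .0755 | .0481 | .0336 | .0248 | .0191 | .0152 | .0123 | .1105 |
| 2 | .1349 | .3822 | .1181 | .0650 | .0408 | .0280 | .0204 | .0155 | .0122 | .0098 | .0778 |

Inserting them in (17), I find

$$
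\begin{aligned}
\delta=1:\quad&r(0.70)>0.28,\quad r(0.81)>0.122,\quad r(0.82)>0.105,\quad r(0.83)<0.103,\quad r(0.84)<0.086;\\
\delta=2:\quad&r(0.80)>0.20,\quad r(0.85)>0.122,\quad r(0.86)>0.105,\quad r(0.87)<0.106,\quad r(0.88)<0.090.
\end{aligned}\tag{18}
$$

The first entry in each line shows that $r(z_0)<0.20$ implies $g_t^2/g_0^2=x_*/z_0<0.64$. Consequently all the $\kappa_i$ are positive whenever

$$
0<\lambda/g_t^2<0.20\qquad\text{and}\qquad g_t^2/g_3^2\ge0.64\qquad\text{at }\mu_0 .\tag{19}
$$

The measured couplings lie in this window. I use the SM running parameters of [18], which correspond to pole masses of 172.4 GeV and 125.10 GeV. At $\mu=173$, $10^5$ and $10^8$ GeV they give

$$
\lambda/g_t^2=0.145,\ 0.099,\ 0.044,\qquad g_t^2/g_3^2=0.642,\ 0.667,\ 0.673 .
$$

Both ratios vary slowly in between, so the compactification scale may be chosen anywhere from 1 TeV to $10^8$ GeV.

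At 100 TeV the values of [18] are $g_t^2=0.506$, $\lambda=0.0499$, $g_3^2=0.759$, $g_2^2=0.380$ and $g_1^2=0.231$. One midpoint step of the one-loop SM equations down to 10 TeV gives $g_t^2\simeq0.59$, $\lambda\simeq0.069$ and $g_3^2\simeq0.90$. Equations (5), (16) and (18) then determine the parameters for which both masses take their measured values.

| $\delta$ | $1/R$ | $z_0$ | $g_0^2$ | $g_0^2/g_3^2$ | $\Lambda R$ |
|---|---|---|---|---|---|
| 1 | 10 TeV | 0.81–0.83 | 1.12–1.15 | 1.24–1.28 | 62–75 |
| 1 | 100 TeV | 0.82–0.84 | 0.97–1.00 | 1.28–1.31 | 79–96 |
| 2 | 10 TeV | 0.85–0.87 | 0.98–1.00 | 1.09–1.12 | 8.3–9.1 |
| 2 | 100 TeV | 0.86–0.88 | 0.85–0.87 | 1.12–1.15 | 9.4–10.4 |

The ranges bracket the exact solution of (16). They are not estimates of higher-order effects.

Lowering $\mu_0$ increases both $r$ and $g_t$, and so decreases $S$. For $\delta=2$ one therefore has $\Lambda<10/R$ at any $1/R\le10$ TeV. The ratio of scales for which [3] needed five extra dimensions is reached with two, and with the correct Higgs mass. I have quoted $1/R\ge10$ TeV because lighter KK gluons are strongly constrained by experiment.

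The bulk gauge interaction has no Landau pole. By (5) and (6), its loop parameter $C_{45}Ng^2/16\pi^2$ stays below $8\delta/B$, which is 0.18 for $\delta=1$ and 0.38 for $\delta=2$. The corresponding bound for QCD in the six-dimensional model of [6] is 0.41.

Once $g_0$ is known, (4) fixes the boundary terms and hence the KK spectrum. For $\delta=1$ the SM gauge fields have profiles $\cos(My)$. The condition at $y=\pi R$ reads

$$
\tan(\pi RM)=-\Big(\frac{g_0^2}{g_i^2}-1\Big)\pi RM .\tag{20}
$$

For $1/R=100$ TeV the first excited gluon, $W$ and hypercharge boson have tree-level masses $0.80/R$, $0.60/R$ and $0.56/R$. The other SO(10) gauge bosons start at $0.50/R$. These ratios follow from the top and Higgs masses with no further input.

The result has the following limits.

- It is exact within the one-loop KK approximation, which is also the basis of [3,6–8]. I have not computed thresholds, higher loops or other boundary operators. Corrections to the matching at $\mu_0$ shift the inputs of (16), and a solution persists as long as the shifted values satisfy (19).
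- The two masses are fitted rather than predicted, since $g_0$ is one parameter more than in [3,6]. What is not automatic is that a fit exists, with a stable potential and positive boundary terms.
- The coupling $G$ must still be tuned near its critical value.
- I have specified the breaking of SO(10) only for $\delta=1$. Flavour constraints and the cosmology of the lightest exotic state, which is stable as in [14], are not analysed.

To conclude, a heavy Higgs boson is not a necessary consequence of top condensation in extra dimensions. When the composite field lies in the $\mathbf{10}$ of a bulk SO(10), the BHL conditions give a ratio $\lambda/g_t^2$ that falls monotonically through zero as the cut-off is raised. One extra dimension is then enough to obtain $m_t\simeq172$ GeV together with $m_H\simeq125$ GeV, with a bulk gauge coupling only slightly larger than that of QCD.
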